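\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\va}{{\bf a}}
\newcommand{\vb}{{\bf b}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vz}{{\bf z}}
\newcommand{\vX}{{\bf X}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\begin{document}

\title{The Least Setting Dependence in Models of EPR Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

Hess and Philipp model EPR experiments by instrument parameters
whose joint distribution depends on the settings. We show that the
least information such parameters must carry about uniformly random
settings is exactly $\log_2(2/\sqrt e)$ bits if only one setting is
involved, and $0.0280\ldots$ bits in general, whatever their time
dependence. The same argument proves that the asymptotic classical
communication cost of a qubit under projective measurements is
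exactly $\log_2(4/\sqrt e)$ bits, which answers a question of
Montina, Pfaffhauser and Wolf.

\end{abstract}

We begin by recalling the parameters of Bell \cite{bell} and those
added by Hess and Philipp \cite{pnas,hp}, whose notation we keep.
Next we discuss the objections to their model and the known
estimates of setting dependence. Our results and their proofs
follow. Information is measured with natural logarithms unless bits
are named.

In Bell's setup the outcomes $A=\pm1$ at station $S_1$ and $B=\pm1$
at station $S_2$ are determined by the local setting, $\va$ or
$\vb$, and by a source parameter $\lambda$ that is independent of
both settings. Hess and Philipp adjoin instrument parameters
$\lambda^*_{\va,t}$, $\lambda^{**}_{\vb,t}$ and a time label $m$,
and let the joint distribution $\rho_s$ of all parameters vary with
$s=(\va,\vb)$. In answer to Myrvold \cite{myr} and Appleby
\cite{apy} they observe in \cite{hp} that multiplying both outcomes
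by a Rademacher function $r(t)=\pm1$ preserves the correlation and
yields
\begin{equation}
E\{A|\lambda\}=E\{B|\lambda\}=0. \label{pi}
\end{equation}
This observation is correct, but it does not make the model local.
For two computers that share only a clock and a source, the clock
reading and the programs can be counted as part of $\lambda$, and
Bell's argument applies \cite{gill}. What can be salvaged is that a
setting dependent $\rho_s$ may give the singlet correlation together
with Eq.(\ref{pi}). We ask how weak that dependence can be.

Let $Z$ be any parameter, with values in a standard Borel space,
such that given $Z$ and the settings the outcomes are independent,
the law of $A$ does not involve $\vb$, and the law of $B$ does not
involve $\va$. An example is
$Z=(\lambda^*_{\va,t},\lambda^{**}_{\vb,t},\lambda,m,t)$. Write
$f_z(\va)=E\{A|\va,z\}$ and $g_z(\vb)=-E\{B|\vb,z\}$; all such
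functions are assumed jointly measurable. We speak of a {\em model}
if
\begin{equation}
\int f_z(\va)\,g_z(\vb)\,\rho_s(dz)=\va\cdot\vb . \label{model}
\end{equation}
The settings are drawn independently from the uniform probability
measure $\sigma$ on the unit sphere. Following Barrett and Gisin
\cite{bg}, we measure setting dependence by the mutual information
$I=I(\va,\vb;Z)$. A model is {\em one-sided} if $\vb$ is independent
of $(\va,Z)$. This covers every scheme in which influences pass only
from $S_1$ to $S_2$: take for $Z$ all that is present at $S_2$
before $\vb$ is entered, so that $I$ is the information held there
about the remote setting. We speak of a {\em product model} if $\va$
and $\vb$ are conditionally independent given $Z$. This is the case
when the density of $\rho_s$ is a function of $(\va,z)$ times a
function of $(\vb,z)$, the form of the weights used in \cite{pnas}.

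Barrett and Gisin \cite{bg} found $0.28$ bits for the one-sided
density $2|\va\cdot\vz|$ of \cite{gg,dlr}. Hall \cite{hall} found
$0.028$ bits for a density that involves both settings. These are
upper bounds on the minima. Hall and Branciard \cite{hb} determined
the minima for two settings per station, among them $0.080$ bits for
product models, which they call causal. For the full singlet they
asked for a causal model strictly between the known ones.

A closely related problem is to replace the transmission of a qubit,
followed by a projective measurement, by a classical message.
Montina \cite{mon} obtained the asymptotic rate
$\log_2(4/\sqrt e)\approx1.2787$ bits from the Kochen--Specker
model. Montina, Pfaffhauser and Wolf \cite{mpw} left open whether
this is optimal. The best lower bound known to us is the value
$1.238$ of Hansen, Montina and Wolf \cite{hmw}. The later work
\cite{rtq,sk} concerns a single use of the channel and does not
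close this gap.

Our results for EPR models are the following.

\medskip\noindent
(I) {\em The minimum of $I$ over all one-sided models is}
\begin{equation}
J=\ln2-\tfrac12\qquad(\approx0.2787\mbox{ bits}). \label{J}
\end{equation}

\noindent
(II) {\em The minimum of $I$ over all models is}
\begin{equation}
J_0=\int_0^\pi\frac{\sin^4(\theta/2)}{\theta}\,d\theta-\frac12
\qquad(\approx0.0280\mbox{ bits}). \label{J0}
\end{equation}

\noindent
(III) {\em Every product model has $I\ge7-4\sqrt3$, which exceeds
$0.1035$ bits, and there are product models with $I<J$.}

\medskip
Thus the models of \cite{bg} and \cite{hall} are optimal in their
classes, and the three classes are strictly separated. For uniform
settings, (III) supplies the model asked for in \cite{hb}. All the
models exhibited below have even densities and odd outcome functions
and make no use of $\lambda$, so they satisfy Eq.(\ref{pi}) exactly.

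We deduce (I) from a statement that holds in every dimension and at
every noise level. Let $\sigma$ be uniform on the unit sphere of
$\mathbb R^d$, $d\ge2$, let $T$ be one coordinate of a uniform point,
and put $\kappa=1/E|T|$. For $0<\gamma\le1$ define
\begin{equation}
q(u)=\kappa\gamma u+\sqrt{\kappa^2\gamma^2u^2+c^2},\qquad
C_d(\gamma)=E\{q(T)\ln q(T)\}, \label{q}
\end{equation}
where $c\ge0$ is the unique number with $E\,q(T)=1$. Note that $c>0$
for $\gamma<1$ and $c=0$ for $\gamma=1$.

\medskip\noindent
(IV) {\em Let $\vX$ have law $\sigma$, and let $Z$ and functions
$|g_z|\le1$ satisfy
\begin{equation}
E\{g_Z(\vb)|\vX\}=\gamma\,\vX\cdot\vb \label{chan}
\end{equation}
for almost all $\vb$. Then $I(\vX;Z)\ge C_d(\gamma)$, and equality
can be attained.}

\medskip
We shall also show that the bounds (I)--(III) hold per run under
arbitrary time dependence, and that $C_3(\gamma)$ and $J$ are the
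exact one-way communication rates of the depolarizing qubit channel
and of the singlet.

Several ingredients are due to others. A discrete version of $q$
appears in \cite{mpw} for coplanar directions, where its optimality
was checked for up to twenty measurements. Lower bounds by convex
duality were developed for such problems by Montina and Wolf
\cite{mw}, and relative entropy was applied to Bell tests in
\cite{dgg}. Spherical rearrangement was used for an extremal problem
about information by Kindler, O'Donnell and Witmer \cite{kow}. The
new point is that the kernels which certify optimality here are
monotone, so that rearrangement applies to them with no loss.

We need two known inequalities. The first is the Gibbs inequality
for relative entropy: for probability measures $P,Q$ and bounded
$F\ge0$ with $\ln F$ integrable under $P$,
\begin{equation}
D(P\|Q)\ge E_P\ln F-\ln E_QF. \label{gibbs}
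\end{equation}
For the second, fix a unit vector $\ve$. Given a bounded measurable
function $p$ on the sphere, let $p^\#$ be the nondecreasing function
of $\ve\cdot\vx$ that has the same distribution as $p$ under
$\sigma$. Write $\langle p,g\rangle=\int pg\,d\sigma$ and
$(Kg)(\vx)=\int K(\vx\cdot\vy)g(\vy)\,d\sigma(\vy)$. The theorem of
Baernstein and Taylor \cite{bt} states that, for bounded measurable
$p,g$ and bounded nondecreasing $K$ on $[-1,1]$,
\begin{equation}
\langle p,Kg\rangle\le\langle p^\#,Kg^\#\rangle. \label{bt}
\end{equation}
No sign conditions are needed, because adding a constant to $p$, $g$
or $K$ changes both sides equally.

Suppose in addition that $K$ is odd and $|g|\le1$, and put
$h(\vx)=\sgn(\ve\cdot\vx)$. The function $Kp$ is odd. Let $g_0$ equal
$\sgn(Kp)$ where $Kp\ne0$ and $h$ elsewhere. Then $g_0$ is odd and
almost everywhere $\pm1$, so $g_0^\#=h$. Since
$\langle Kp,g\rangle\le\langle Kp,g_0\rangle$ and $K$ is symmetric,
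Eq.(\ref{bt}) gives
\begin{equation}
\langle p,Kg\rangle\le\langle p^\#,Kh\rangle. \label{half}
\end{equation}
If also $|f|\le1$, two applications of Eq.(\ref{half}) give
\begin{equation}
\langle f,Kg\rangle\le\langle f^\#,Kh\rangle
=\langle h,Kf^\#\rangle\le\langle h,Kh\rangle. \label{bil}
\end{equation}
Next take $p=e^{Kg}/N$ with $N=\int e^{Kg}d\sigma$. Rearrangement
preserves $\int p\,d\sigma$ and $\int p\ln p\,d\sigma$, so
Eqs.(\ref{half}) and (\ref{gibbs}) give
\begin{align}
\ln\int e^{Kg}d\sigma&=\langle p,Kg\rangle-\int p\ln p\,d\sigma
\nonumber\\
&\le\langle p^\#,Kh\rangle-\int p^\#\ln p^\#\,d\sigma
\ \le\ \ln\int e^{Kh}d\sigma. \label{exp}
\end{align}

We can now prove (IV). The first step is to compute $Kh$ for an odd
power $K$. Project a uniform point $\vy$ onto a plane containing
$\ve$ and $\vx$, where $\ve\cdot\vx=\cos\theta$. The polar angle
$\psi$ of the projection is uniform and independent of its length
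$R$. The substitution $w=\sin(\psi-\theta)$ therefore gives
\begin{align}
\int(\vx\cdot\vy)^{2n+1}h(\vy)\,d\sigma(\vy)
&=\frac{E R^{2n+1}}{\pi}\int_{-\pi/2}^{\pi/2}
\cos^{2n+1}(\psi-\theta)\,d\psi \nonumber\\
&=k_n\int_0^{\ve\cdot\vx}(1-w^2)^n\,dw, \label{mono}
\end{align}
with $k_n=(2/\pi)ER^{2n+1}>0$. Taking $n=0$ and $\vx=\ve$ shows that
$k_0=1/\kappa$. Since the essential supremum of $R$ is $1$, we have
$k_n^{1/n}\to1$.

For attainment, let $Z$ given $\vX=\vx$ have density
$q(\vx\cdot\vz)$ with respect to $\sigma$, and let
$g_\vz(\vb)=\sgn(\vb\cdot\vz)$. The even part of $q$ contributes
nothing to the left side of Eq.(\ref{chan}). The odd part contributes
$\gamma\,\vx\cdot\vb$, by Eq.(\ref{mono}) with $n=0$. The marginal of
$Z$ is uniform, so $I(\vX;Z)=C_d(\gamma)$.

For the lower bound let first $\gamma<1$. Put
$\varepsilon=c/(\kappa\gamma)>0$, so that $q=ce^\varphi$ with
$\varphi(u)=\arsinh(u/\varepsilon)$. With $\eta=1+\varepsilon^2>1$,
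the binomial series gives
\begin{equation}
\varphi'(u)=\frac1{\sqrt{\eta-(1-u^2)}}
=\sum_{n\ge0}\omega_n(1-u^2)^n,\qquad
\omega_n=\binom{2n}{n}\frac{1}{4^n\eta^{n+1/2}}, \label{binom}
\end{equation}
uniformly on $[-1,1]$. Define
\begin{equation}
K(u)=\sum_{n\ge0}\frac{\omega_n}{k_n}\,u^{2n+1}. \label{K}
\end{equation}
This series also converges uniformly on $[-1,1]$, because
$(\omega_n/k_n)^{1/n}\to1/\eta$. Its coefficients are positive, so
$K$ is odd, bounded and increasing. By Eqs.(\ref{mono}) and
(\ref{binom}), $(Kh)(\vx)=\varphi(\ve\cdot\vx)$ for every choice of
$\ve$. Hence Eq.(\ref{exp}) becomes
\begin{equation}
c\int e^{Kg}\,d\sigma\le E\,q(T)=1\qquad\mbox{whenever }|g|\le1.
\label{key}
\end{equation}
Apply Eq.(\ref{gibbs}) to the joint law $P$ of $(\vX,Z)$, the product
$Q$ of its marginals, and $F(\vx,z)=c\exp((Kg_z)(\vx))$. By
Eq.(\ref{key}) we have $E_QF\le1$. By Eq.(\ref{chan}) and Fubini's
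theorem,
\begin{equation}
I(\vX;Z)\ge E_P\ln F=\ln c+\gamma\,E\{TK(T)\}. \label{low}
\end{equation}
The right side is the same for all $Z$ and $g$ that obey
Eq.(\ref{chan}), so we may evaluate it on the example of the
preceding paragraph. There $F(\vx,\vz)=q(\vx\cdot\vz)$ and
$E_P\ln F=C_d(\gamma)$, as required.

If Eq.(\ref{chan}) holds with $\gamma=1$, then replacing $g$ by
$\gamma g$ shows that $I(\vX;Z)\ge C_d(\gamma)$ for every
$\gamma<1$. As $\gamma\to1$, each limit point $c_0$ of $c\in[0,1]$
satisfies $E\sqrt{\kappa^2T^2+c_0^2}=1=E\,\kappa|T|$, so $c\to0$.
Thus $q(u)\to2\kappa\max(u,0)$ uniformly and $C_d(\gamma)\to C_d(1)$.
This completes the proof of (IV).

For $d=3$ the variable $T$ is uniform on $[-1,1]$ and $\kappa=2$.
Hence $C_3(1)=\int_0^12u\ln(4u)\,du=\ln4-\frac12$. For $\gamma<1$ put
$2\gamma=c\sinh\tau$. Elementary integration of $E\,q(T)=1$ and of
$C_3=\ln c+2\gamma\int_0^1u\varphi(u)\,du$ gives the whole curve, for
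$0<\tau<\infty$:
\begin{equation}
\gamma=\frac{2\sinh^2\tau}{2\tau+\sinh2\tau},\quad
C_3=\ln\frac{4\sinh\tau}{2\tau+\sinh2\tau}
+\frac{2\tau\cosh2\tau-\sinh2\tau}{2(2\tau+\sinh2\tau)}.
\label{curve}
\end{equation}

To prove (I) we use the Rademacher device of \cite{hp}. Take a
one-sided model, and allow more generally $\gamma\,\va\cdot\vb$ on
the right of Eq.(\ref{model}). Adjoin to $Z$ an independent fair sign
and multiply both outcomes by it. This changes neither $I$ nor the
correlation, and now $f_Z(\va)$ and $g_Z(\vb)$ have mean zero given
$\va$. Because the law of $Z$ does not involve $\vb$, for $j=\pm1$
and almost all $\vb$ we get
\begin{equation}
P(A=j|\va)=\tfrac12,\qquad
E\{1_{\{A=j\}}\,g_Z(\vb)|\va\}=\tfrac12\,j\gamma\,\va\cdot\vb .
\end{equation}
Therefore $\vX=A\va$ is uniform and satisfies Eq.(\ref{chan}). By
(IV) and the chain rule,
\begin{equation}
C_d(\gamma)\le I(\vX;Z)\le I(\va;Z)+I(A;Z|\va)\le I+\ln2 .
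\label{one}
\end{equation}
For $\gamma=1$ this reads $I\ge E\{\kappa|T|\ln(\kappa|T|)\}$.
Equality holds for the density $\kappa|\va\cdot\vz|$ with
\begin{equation}
f_\vz(\va)=\sgn(\va\cdot\vz),\qquad g_\vz(\vb)=\sgn(\vb\cdot\vz),
\label{sign}
\end{equation}
which is a model by Eq.(\ref{mono}) with $n=0$. We have thus found
the one-sided minimum in every dimension. For $d=3$ it equals $J$,
which proves (I).

For (II) we return to $d=3$ and use a different kernel. Put
$u=\va\cdot\vb$, $Y=-AB$, and
\begin{equation}
\ell=\frac2\pi\arcsin u
=\int\sgn(\va\cdot\vz)\sgn(\vb\cdot\vz)\,d\sigma(\vz), \label{ell}
\end{equation}
the correlation in Bell's local example \cite{bell}. For $|u|<1$
define
\begin{equation}
F=\frac{1+Yu}{1+Y\ell}=1+(Y-\ell)K_0(u),\qquad
K_0(u)=\frac{u-\ell}{1-\ell^2}. \label{F}
\end{equation}
Since $u=\sin(\pi\ell/2)$, we have $K_0=\sum_n\mu_n\ell^{2n+1}$,
where $\mu_n+1$ is the Taylor polynomial of the sine of degree $2n+1$
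evaluated at $\pi/2$. Thus $\mu_0=\pi/2-1>0.57$ and
$|\mu_n|\le(\pi/2)^{2n+3}/(2n+3)!$. The resulting bound on
$(2n+1)|\mu_n|$ is below $0.24$ for $n=1$ and shrinks by a factor of
more than ten at each further step. Hence $dK_0/d\ell>0.57-0.27>0$,
and $K_0$ extends to an odd, bounded, increasing function of $u$ on
$[-1,1]$.

Let $P$ be the law of $(\va,\vb,Z,Y)$ in a given model. Let $Q$ make
$Z$ independent of the settings, while keeping the marginals of $Z$
and of $(\va,\vb)$ and the conditional mean $f_z(\va)g_z(\vb)$ of
$Y$. Then $D(P\|Q)=I$. By Eq.(\ref{ell}) and rotation invariance,
$E_Q\{\ell K_0\}=\langle h,K_0h\rangle$. So Eq.(\ref{bil}) gives
\begin{equation}
E_QF=1+E\langle f_Z,K_0g_Z\rangle-\langle h,K_0h\rangle\le1 .
\end{equation}
Under $P$, the variable $u$ is uniform on $[-1,1]$ and $E\{Y|u\}=u$.
Eq.(\ref{gibbs}) now yields
\begin{equation}
I\ge E_P\ln F=\frac12\int_{-1}^1(1+u)\ln\frac{1+u}{1+\ell}\,du .
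\label{two}
\end{equation}
The numerator of the logarithm contributes $\ln2-\frac12$. In the
denominator put $u=-\cos\theta$, so that $1+\ell=2\theta/\pi$ and
$\frac12(1+u)\,du=d\sin^4(\theta/2)$. Integration by parts shows that
it contributes $-\ln2+\int_0^\pi\theta^{-1}\sin^4(\theta/2)\,d\theta$.
The sum is $J_0$.

Equality holds in Hall's model \cite{hall}. It uses Eq.(\ref{sign})
and the density $F$ with $Y=\sgn(\va\cdot\vz)\sgn(\vb\cdot\vz)$, or
the uniform density if $\va=\pm\vb$. Indeed, $Y=\pm1$ then has
probability $(1\pm u)/2$ by Eq.(\ref{ell}), the marginal of $Z$ is
uniform by symmetry, and so $I=E_P\ln F$. This proves (II).

We come to the lower bound in (III). In a product model let $D_1(z)$
and $D_2(z)$ be the relative entropies, with respect to $\sigma$, of
the laws of $\va$ and of $\vb$ given $Z=z$. Then $I=I_1+I_2$ with
$I_i=E\,D_i(Z)$. Put ${\bf m}_1(z)=E\{f_z(\va)\va|z\}$ and
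${\bf m}_2(z)=E\{g_z(\vb)\vb|z\}$. If $\ve$ points along
${\bf m}_1(z)$, then $|{\bf m}_1(z)|\le E\{|\ve\cdot\va|\mid z\}$.
Under $\sigma$ the variable $|\ve\cdot\va|$ is uniform on $[0,1]$, so
for $\nu>0$
\begin{equation}
\int e^{\nu(|\ve\cdot\va|-1/2)}d\sigma(\va)
=\frac{\sinh(\nu/2)}{\nu/2}\le e^{\nu^2/24}.
\end{equation}
By Eq.(\ref{gibbs}), $|{\bf m}_1|\le\frac12+D_1/\nu+\nu/24$.
Minimizing over $\nu$ gives $|{\bf m}_1|\le\frac12+\sqrt{D_1/6}$, and
likewise for ${\bf m}_2$. Multiply Eq.(\ref{model}) by $\va\cdot\vb$
and average over the settings. Conditional independence and the
inequalities of Cauchy--Schwarz and Minkowski give
\begin{equation}
\frac13=E\{{\bf m}_1\cdot{\bf m}_2\}
\le\Bigl(\frac12+\sqrt{\frac{I_1}6}\Bigr)
\Bigl(\frac12+\sqrt{\frac{I_2}6}\Bigr)
\le\Bigl(\frac12+\sqrt{\frac I{12}}\Bigr)^2 .
\end{equation}
Hence $I\ge(2-\sqrt3)^2=7-4\sqrt3$.

For the other half of (III) let $Z=(\vz,m)$ with $m=1,\dots,4$. Keep
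Eq.(\ref{sign}) and take the density
$\frac14\alpha_m(|\va\cdot\vz|)\,\beta_m(|\vb\cdot\vz|)$, defined as
follows. On $0\le x\le1$ let
\[
\alpha_0=2x,\quad\beta_0=1,\quad U=4x^3-2x,\quad V=3x^2-2x,\quad
W=U-(3x^2-1).
\]
For small $\delta>0$ let the four pairs $(\alpha_m,\beta_m)$ be
\begin{equation}
(\alpha_0\pm\delta U,\ 1\mp\tfrac32\delta V),\qquad
(\alpha_0-3\delta^2U,\ 1),\qquad(\alpha_0,\ 1-3\delta^2W).
\label{layers}
\end{equation}
All of these are probability densities on $[0,1]$, since $U,V,W$ have
integral zero and $|U|\le\alpha_0$.

We must check the normalization of $\rho_s$ and Eq.(\ref{model}).
Write $[\alpha]_l=\int_0^1\alpha P_l\,dx$, with $P_l$ the Legendre
polynomials. By the addition theorem and Parseval's identity, the
integral of $\alpha(|\va\cdot\vz|)\beta(|\vb\cdot\vz|)$ over $\vz$ is
the sum of $(2l+1)[\alpha]_l[\beta]_lP_l(\va\cdot\vb)$ over even $l$.
With the two signs of Eq.(\ref{sign}) inserted, it is the same sum
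over odd $l$. The pair $(\alpha_0,\beta_0)$ is the one-sided model
above. It is therefore enough that the average of
$[\alpha_m]_l[\beta_m]_l$ over $m$ equal $[\alpha_0]_l[\beta_0]_l$
for every $l$. The difference is $-\frac34\delta^2$ times
\begin{equation}
[U]_l[V+1]_l+[2x]_l[W]_l=[U]_l[3x^2+1]_l-[2x]_l[3x^2-1]_l .
\end{equation}
For $l\ge4$ each product on the right vanishes, since one of its two
polynomials has the parity of $l$ and a smaller degree. For
$l=0,1,2,3$ both products take the values $0,\frac16,\frac1{10},0$.
So we have an exact product model.

Its information is the average over $m$ of
$\int_0^1(\alpha_m\ln\alpha_m+\beta_m\ln\beta_m)\,dx$. We have
$\int_0^1U\ln\alpha_0\,dx=\frac14$,
$\int_0^1U^2/\alpha_0\,dx=\frac13$ and $\int_0^1V^2dx=\frac2{15}$.
Since $U/\alpha_0$, $V$ and $W$ are bounded, Taylor's formula gives
\begin{equation}
I=J+\Bigl(\frac1{12}+\frac3{40}-\frac3{16}\Bigr)\delta^2+O(\delta^3)
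=J-\frac7{240}\,\delta^2+O(\delta^3).
\end{equation}
This is less than $J$ for small $\delta$, and (III) is proved.

We now admit time dependence and memory. Consider $n$ runs with
independent uniform settings $s_k=(\va_k,\vb_k)$, and let $Z$ collect
the parameters of the entire experiment, clocks and local noise
included. Each outcome may be any function of $k$, of $Z$, of the
current local setting, and of all earlier settings and outcomes at
both stations. Assume only that the time average
$n^{-1}\sum_kE\{A_kB_k|s_k=(\va,\vb)\}$ equals $-\va\cdot\vb$. Choose
$k$ uniformly and independently, and put
$Z'=(k,Z,s_1,\dots,s_{k-1})$. Earlier outcomes are functions of $Z'$,
so $Z'$ defines a model for the settings $s_k$. By the chain rule and
the independence of the settings,
\begin{equation}
I(s_1,\dots,s_n;Z)=\sum_{j=1}^nI(s_j;Z,s_1,\dots,s_{j-1})
=n\,I(s_k;Z'). \label{time}
\end{equation}
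The total information is therefore at least $nJ_0$. If the sequences
$(\va_j)$ and $(\vb_j)$ are conditionally independent given $Z$, then
$Z'$ defines a product model and the total is at least
$n(7-4\sqrt3)$. If the sequence $(\vb_j)$ is independent of
$((\va_j),Z)$, then $Z'$ is one-sided and the total is at least $nJ$.
Independent repetition attains $nJ_0$ and $nJ$. Time correlations
thus bring no saving.

It remains to treat communication. A sender knows unit Bloch vectors
$\vx_1,\dots,\vx_n$ and a receiver knows directions
$\vb_1,\dots,\vb_n$. They share a random variable $\Omega$ that is
independent of these inputs. After one prefix-free binary message
$M$, the receiver must output independent signs with means
$\gamma\,\vx_k\cdot\vb_k$. These are the statistics of $n$ uses of a
depolarizing qubit channel with projective measurements. Let $L_n$ be
the infimum, over protocols, of the expected message length for the
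worst input. With $C=C_3(\gamma)/\ln2$ we claim that
\begin{equation}
nC\le L_n\le nC+\log_2(nC+1)+5 . \label{comm}
\end{equation}
For the lower bound take independent uniform inputs and
$Z=(M,\Omega)$. The mean of the $k$th output given $Z$ and $\vb_k$
satisfies Eq.(\ref{chan}) with $\vX=\vX_k$. The expected length is at
least $H(M|\Omega)/\ln2$, and by (IV)
\begin{equation}
H(M|\Omega)\ge I(\vX_1,\dots,\vX_n;Z)\ge\sum_kI(\vX_k;Z)
\ge nC_3(\gamma).
\end{equation}

For the upper bound we compress the extremal model, as in \cite{mon}.
Li and El Gamal \cite{leg} prove that any pair $(X,Z)$ on Polish
spaces with a finite mutual information of $i$ bits can be realized
with $Z$ a function of $X$ and of a variable $\Omega$ independent of
$X$, in such a way that $H(Z|\Omega)\le i+\log_2(i+1)+4$ bits. Apply
this to $n$ independent copies of the pair with density
$q(\vx\cdot\vz)$. A prefix code for $Z$ given $\Omega$ costs at most
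one more bit on average, and the receiver outputs
$\sgn(\vb_k\cdot\vz_k)$. Any fixed input is reduced to a uniform one
by first applying independent shared uniform rotations to the pairs
$(\vx_k,\vb_k)$. This proves Eq.(\ref{comm}), also for the entropic
cost $H(M|\Omega)$ used in \cite{mpw}.

The asymptotic cost of the depolarizing channel is therefore given by
Eq.(\ref{curve}), and that of a noiseless qubit is exactly
$\log_2(4/\sqrt e)$ bits. The same two arguments, with (I) in place
of (IV) and the density $2|\va\cdot\vz|$ in place of $q$, show that
the singlet costs exactly $\log_2(2/\sqrt e)$ bits of one-way
communication per pair. Here the sender also knows $\vz_k$, and the
outputs are $\sgn(\va_k\cdot\vz_k)$ and $-\sgn(\vb_k\cdot\vz_k)$.

We have not determined the exact infimum for product models, which
(III) places at no less than $7-4\sqrt3$ and strictly below $J$. For
measurements more general than projective ones, our communication
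rates are lower bounds only.

\end{document}
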